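\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bez}{\mathfrak{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A converse to the B\'ezout type inequality for mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mixed volumes of three convex bodies satisfy a system of B\'ezout type inequalities with constant $2$. We prove a converse in every dimension: positive numbers satisfying the same system with a smaller absolute constant are exactly the mixed volumes of three ellipsoids. For mixed volumes with auxiliary bodies, and for multidegrees of irreducible varieties, we show that the constant $1$ is sufficient and optimal.
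\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The B\'ezout type inequality of Xiao \cite{Xiao} bounds a mixed volume of several convex bodies by a product of simpler ones. It is deduced from the reverse Khovanskii-Teissier inequality of Lehmann and Xiao \cite{LX}. The most basic inequality of this kind goes back to Fenchel (see \cite{FGM}): for convex bodies $K,L,M\subset\R^n$ and any list $\mathcal{C}$ of $n-2$ convex bodies,
\begin{equation}\label{eq fenchel}
 V(K,L,\mathcal{C})\,V(M,M,\mathcal{C})\leq 2\,V(K,M,\mathcal{C})\,V(L,M,\mathcal{C}).
\end{equation}
If $M$ is a simplex and $\mathcal{C}=M^{n-2}$, then B\'ezout's theorem gives (\ref{eq fenchel}) with constant $1$ \cite{SZ}, and this property characterizes simplices \cite{LW}. Sharp extensions of Xiao's inequality were recently obtained in \cite{HMWX} and \cite{ACO}.

These results give necessary conditions in the Heine-Shephard problem, which asks which numbers occur as mixed volumes. Much less is known about sufficient conditions. Shephard \cite{She} proved that every positive log-concave sequence is the sequence of mixed volumes of two convex bodies, and Heine \cite{Hei} settled the case of three bodies in the plane. Gurvits \cite{Gur} conjectured that every Lorentzian polynomial in three variables is the volume polynomial of three convex bodies. This is false in dimension three, because of the reverse Khovanskii-Teissier inequality (see \cite{BH}, \cite{HMWX}). Recently Folkerts \cite{Fol} described the volume polynomials by an infinite computable sequence of inequalities. He also showed that no finite polynomial description exists for three bodies in dimension at least three.

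Thus the best one can expect from finitely many inequalities is a necessary condition and a sufficient condition which are close to each other. We show that (\ref{eq fenchel}) provides both. The two conditions differ only in the constant, and neither constant depends on the dimension.

\subsection{Main Result}
Let $n\geq 2$ and
\begin{equation*}
 T_n=\{\alpha=(i,j,k)\in\mathbb{Z}_{\geq0}^3 \mid i+j+k=n\}.
\end{equation*}
An \emph{array} is a function $v:T_n\to\R_{>0}$. Its \emph{B\'ezout constant} $\bez(v)$ is the least number $C$ such that
\begin{equation}\label{eq bezout}
 v(\beta+e_a+e_b)\,v(\beta+2e_c)\leq C\,v(\beta+e_a+e_c)\,v(\beta+e_b+e_c)
\end{equation}
for all $\beta\in T_{n-2}$ and $\{a,b,c\}=\{1,2,3\}$. Here $e_1,e_2,e_3$ is the standard basis of $\mathbb{Z}^3$. By (\ref{eq fenchel}), an array of the form $v(i,j,k)=V(K^i,L^j,M^k)$ satisfies $\bez(v)\leq 2$. Our main result is the following converse.

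\begin{thrm}\label{main thrm}
Let $n\geq2$, and let $v$ be an array on $T_n$ with $\bez(v)\leq 10^{-4}$. Then there are ellipsoids $K,L,M\subset\R^n$ such that
\begin{equation*}
 V(K^i,L^j,M^k)=v(i,j,k)\quad\text{for all } (i,j,k)\in T_n.
\end{equation*}
\end{thrm}

It follows that the conjecture of Gurvits becomes true after a fixed damping of the coefficients.

\begin{cor}\label{main cor}
Let $\sum_{\alpha\in T_n}v(\alpha)x^\alpha/\alpha!$ be a Lorentzian polynomial, possibly with some zero coefficients, and let $0<\tau\leq 1/150$. Then there are convex bodies $K,L,M\subset\R^n$ such that
\begin{equation*}
 V(K^i,L^j,M^k)=\tau^{i^2+j^2+k^2}\,v(i,j,k)\quad\text{for all } (i,j,k)\in T_n.
\end{equation*}
\end{cor}

The necessary condition $\bez(v)\leq2$ still holds if a fixed list of auxiliary bodies is inserted in all the mixed volumes. In this setting we determine the optimal constant in the converse.

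\begin{thrm}\label{thrm one}
Let $v$ be an array on $T_n$ with $\bez(v)\leq1$, and let $N=n(n+3)/2$. Then there are simplices $K,L,M,C_1,...,C_{N-n}\subset\R^N$ such that
\begin{equation*}
 V(K^i,L^j,M^k,C_1,...,C_{N-n})=v(i,j,k)\quad\text{for all } (i,j,k)\in T_n.
\end{equation*}
The constant $1$ cannot be replaced by a larger constant independent of $n$, even if $N$ and the convex bodies are arbitrary.
\end{thrm}

\begin{rmk}
The condition $\bez(v)\leq1$ says that $\log v$ is a hive in the sense of Knutson and Tao \cite{KT}. The closest earlier results are those of Speyer \cite{Spe} and Br\"and\'en \cite{Bra}. They related hives to stable ternary forms, and hence to mixed discriminants, with sufficient conditions whose constants depend on the degree. The ratios in (\ref{eq bezout}) also generate all bounded ratios of ternary Lorentzian polynomials \cite{BRS}, \cite{CGLWW}. These results do not produce convex bodies with prescribed mixed volumes.
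\end{rmk}

\subsubsection{Application}
Using Shephard's simplices, Huh \cite{Huh} showed that log-concavity governs which classes in a product of two projective spaces have a multiple represented by an irreducible subvariety. Theorem \ref{thrm one} gives a realization theorem for three factors.

\begin{thrm}\label{thrm variety}
Let $v$ be an array on $T_n$ with rational values and $\bez(v)\leq1$. Over any algebraically closed field, a positive rational multiple of
\begin{equation*}
 \sum_{(i,j,k)\in T_n}v(i,j,k)\,[\PP^i\times\PP^j\times\PP^k]
\end{equation*}
is the class of an irreducible subvariety of $\PP^n\times\PP^n\times\PP^n$. The constant $1$ cannot be replaced by a larger constant independent of $n$.
\end{thrm}

\begin{rmk}
We do not determine the optimal constant in Theorem \ref{main thrm}. It lies between $10^{-4}$ and $1$, see Section \ref{sec optimal}.
\end{rmk}

The two main constructions are different. For Theorem \ref{thrm one} we write down the simplices explicitly, and compute their mixed volumes by monotonicity. For Theorem \ref{main thrm} we pass through mixed discriminants, as in \cite{Xiao}, but now in order to prove existence. When the B\'ezout constant is small, the mixed volumes of three ellipsoids are the square roots of the mixed discriminants, up to an explicit normalization and a factor between $1/2$ and $3$. It is essential that this factor is independent of $n$. Brouwer's fixed point theorem then removes it.

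\subsection{Organization}
Section \ref{sec prel} collects the facts we need on mixed volumes, mixed discriminants and arrays. Section \ref{sec proof} contains the two constructions, their consequences in other settings, and the examples showing optimality.

\section{Preliminaries}\label{sec prel}

\subsection{Mixed volumes}
We refer to \cite{Sch} for the theory of mixed volumes. A convex body is a non-empty compact convex set, and simplices need not have full dimension. The mixed volume is normalized by $V(K^n)=\vol(K)$. It is multilinear, continuous and monotone, and
\begin{equation*}
 n!\,V([0,x_1],...,[0,x_n])=|\det(x_1,...,x_n)|.
\end{equation*}

Let $B$ be the unit ball of $\R^n$, and let $\kappa_m$ be the volume of the unit ball of $\R^m$. For a positive definite real symmetric matrix $A$, put $E(A)=A^{1/2}B$. Then $E(A)=GB$ for every square matrix $G$ with $GG^T=A$. If $g$ is a standard Gaussian vector, the support function of $GB$ at $x$ equals $\sqrt{2\pi}\,\E\max(0,\langle Gg,x\rangle)$. Multilinearity gives the known formula (see \cite{KZ})
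\begin{equation}\label{eq gauss}
 V(G_1B,...,G_nB)=\frac{(2\pi)^{n/2}}{n!}\,\E|\det(G_1g_1,...,G_ng_n)|,
\end{equation}
where $g_1,...,g_n$ are independent copies of $g$. In particular, the expected absolute determinant of a standard Gaussian $m\times m$ matrix is $\mu_m=(2\pi)^{-m/2}m!\kappa_m$. We shall use the array
\begin{equation}\label{eq omega}
 \omega(i,j,k)=\frac{i!\kappa_i\cdot j!\kappa_j\cdot k!\kappa_k}{n!}
 =\frac{(2\pi)^{n/2}}{n!}\,\mu_i\mu_j\mu_k.
\end{equation}
The sequence $m!\kappa_m=2^m\pi^{(m-1)/2}\Gamma(\frac{m+1}{2})$ is log-convex. Hence for every array $v$,
\begin{equation}\label{eq divide}
 \bez(v/\omega)\leq\bez(v).
\end{equation}

\subsection{Mixed discriminants}\label{sec discr}
Let $\mathbf{A}=(A_1,A_2,A_3)$ be a triple of real symmetric $n\times n$ matrices. We write
\begin{equation*}
 \mathbf{A}(x)=x_1A_1+x_2A_2+x_3A_3,\qquad
 \det\mathbf{A}(x)=\sum_{\alpha\in T_n}u_{\mathbf{A}}(\alpha)x^\alpha.
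\end{equation*}
Thus $u_{\mathbf{A}}(i,j,k)$ is $\frac{n!}{i!j!k!}$ times the mixed discriminant $D(A_1^i,A_2^j,A_3^k)$. It is positive when the three matrices are positive definite.

We need a standard probabilistic description of minors. Let $G$ be a real matrix with $n$ rows such that $GG^T=I$, and let $G_S$ be its submatrix with column set $S$. By the Cauchy-Binet formula, $p(S)=(\det G_S)^2$ is a probability distribution on the sets of $n$ columns. With $\Pi=G^TG$ we have
\begin{equation*}
 \sum_S p(S)\prod_{s\in S}z_s=\det\big(G\diag(z)G^T\big)=\det\big(I+(\diag(z)-I)\Pi\big).
\end{equation*}
So for any set $J$ of columns,
\begin{equation}\label{eq dpp}
 \Pr(J\subset S)=\det \Pi_{J,J},\qquad \Pr(J\cap S=\emptyset)=\det(I-\Pi)_{J,J}.
\end{equation}
Both $\Pi$ and $I-\Pi$ are positive semidefinite. By Hadamard's inequality, each of these two probabilities is at most the product of the corresponding diagonal entries.

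\subsection{Arrays}
A \emph{rescaling} of an array $v$ is an array $\alpha\mapsto v(\alpha)x^\alpha$ with $x\in\R_{>0}^3$. It has the same B\'ezout constant as $v$. We call the six vectors $e_a-e_b$ \emph{roots}. Two points of $T_n$ are \emph{neighbours} if they differ by a root. The inequalities (\ref{eq bezout}) can be written as
\begin{equation}\label{eq rhombus}
 v(\gamma)\,v(\gamma+\rho+\rho')\leq C\,v(\gamma+\rho)\,v(\gamma+\rho'),
\end{equation}
where $\rho,\rho'$ are roots at angle $\pi/3$ and the four points lie in $T_n$.

For $\delta\in\mathbb{Z}^3$ with coordinate sum zero, put
\begin{equation*}
 d(\delta)=\max_a|\delta_a|,\qquad q(\delta)=\tfrac12(\delta_1^2+\delta_2^2+\delta_3^2).
\end{equation*}
We can write $\delta=s\rho+t\rho'$ with integers $s,t\geq0$ and roots $\rho,\rho'$ at angle $\pi/3$. Then
\begin{equation}\label{eq qd}
 d(\delta)=s+t,\qquad q(\delta)=s^2+st+t^2\geq\tfrac12 d(\delta)(d(\delta)+1).
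\end{equation}
For each $d\geq1$ there are $6d$ such vectors with $d(\delta)=d$.

The next lemma is a quantitative form of the concavity of hives.

\begin{lem}\label{lem array}
Let $v$ be an array with $\bez(v)\leq C\leq1$, and let $\alpha\in T_n$.
\begin{enumerate}
 \item If $v(\alpha)\geq v(\gamma)$ for every neighbour $\gamma$ of $\alpha$, then
 $v(\alpha+\delta)\leq C^{q(\delta)-d(\delta)}v(\alpha)$ whenever $\alpha+\delta\in T_n$.
 \item After a suitable rescaling of $v$, we have
 $v(\alpha+\delta)\leq C^{q(\delta)}v(\alpha)$ whenever $\alpha+\delta\in T_n$.
 \item Assume that $v$ attains its maximum at $\alpha$. If $a\neq b$ and $\beta\in T_{n-1}$ satisfies $\beta_a<\alpha_a$ and $\beta_b\geq\alpha_b$, then $v(\beta+e_a)\geq v(\beta+e_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Normalize $v(\alpha)=1$. Multiplying two of the inequalities (\ref{eq bezout}) gives
\begin{equation}\label{eq line}
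 v(\beta+2e_a)\,v(\beta+2e_b)\leq C^2\,v(\beta+e_a+e_b)^2.
\end{equation}
Hence $v(\alpha+s\rho)\leq C^{s(s-1)}$ for every root $\rho$. Let $\delta=s\rho+t\rho'$ as above. All lattice points of the parallelogram spanned by $s\rho$ and $t\rho'$ at $\alpha$ lie in $T_n$, since their coordinates are between those of $\alpha$ and $\alpha+\delta$. Multiplying (\ref{eq rhombus}) over this parallelogram, we get
\begin{equation*}
 v(\alpha+\delta)\leq C^{st}\,v(\alpha+s\rho)\,v(\alpha+t\rho')\leq C^{q(\delta)-d(\delta)}.
\end{equation*}

(2) The array $\gamma\mapsto v(\gamma)C^{-q(\gamma-\alpha)}$ has B\'ezout constant at most $1$, so we may assume $C=1$. Write $\alpha=\beta+e_a$ with $\beta\in T_{n-1}$, and rescale so that $v(\beta+e_1)=v(\beta+e_2)=v(\beta+e_3)$. The remaining neighbours of $\alpha$ are $\alpha+e_c-e_b$ and $\alpha+e_a-e_b$, where $\{a,b,c\}=\{1,2,3\}$ and $\beta_b\geq1$. Two of the inequalities (\ref{eq bezout}) at $\beta-e_b$ give
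\begin{equation*}
 v(\alpha+e_a-e_b)\leq v(\alpha+e_c-e_b)\leq v(\alpha).
\end{equation*}
Now apply (1).

(3) Put $R(\beta)=v(\beta+e_a)/v(\beta+e_b)$, and let $c$ be the third index. For $\beta'\in T_{n-2}$, the inequalities (\ref{eq bezout}) give
\begin{equation*}
 R(\beta'+e_a)\leq R(\beta'+e_c)\leq R(\beta'+e_b).
\end{equation*}
We can go from $\alpha-e_a$ to $\beta$ inside $T_{n-1}$ by steps $e_c-e_a$ followed by steps $e_b-e_c$. Thus $R(\beta)\geq R(\alpha-e_a)\geq1$.
\end{proof}

\section{Converse to the B\'ezout type inequality}\label{sec proof}

We begin with Theorem \ref{thrm one}, whose proof is explicit. The proof of Theorem \ref{main thrm} is independent of it.

\subsection{Proof of Theorem \ref{thrm one}: using coordinate simplices}\label{sec simplices}
The construction combines the coordinate simplices of \cite{She} with a triangular planar network of the kind used in total positivity \cite{BFZ}.

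Assume $\bez(v)\leq1$. For $0\leq r\leq l\leq n$, put $F(r,l)=v(l-r,n-l,r)$. For $l\geq1$, define
\begin{equation*}
 X(r,l)=\frac{F(r,l)}{F(r,l-1)}\quad(r<l),\qquad
 Y(r,l)=\frac{F(r,l)}{F(r-1,l-1)}\quad(r>0),
\end{equation*}
and set $X(l,l)=Y(0,l)=\infty$. For $1\leq r\leq l<n$, put
\begin{equation}\label{eq w}
 w(r,l)=\frac{Y(r,l+1)}{Y(r,l)}=\frac{X(r,l+1)}{X(r-1,l)}.
\end{equation}
The inequalities (\ref{eq bezout}) with $C=1$ and $c=1,2,3$ become, respectively,
\begin{equation}\label{eq three}
 X(r-1,l)\leq X(r,l),\qquad w(r,l)\leq1,\qquad Y(r,l)\leq Y(r-1,l).
\end{equation}

Index a basis of $\R^N$ as $e_{r,l}$, where $1\leq l\leq n$ and $0\leq r\leq l$. Define
\begin{align*}
 K&=\conv\big(\{0\}\cup\{X(0,l)\,e_{0,l}\mid 1\leq l\leq n\}\big),\\
 L&=\conv\big(\{0\}\cup\{e_{0,l}\mid 1\leq l\leq n\}\big),\\
 M&=\conv\big(\{0\}\cup\{Y(l,l)\,e_{l,l}\mid 1\leq l\leq n\}\big),\\
 C_{r,l}&=\conv\{0,\ e_{r,l},\ e_{r-1,l},\ w(r,l)\,e_{r,l+1}\}\qquad(1\leq r\leq l\leq n),
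\end{align*}
where the last vertex of $C_{r,l}$ is omitted when $l=n$. Let $\mathcal{C}$ be the list of the $N-n$ simplices $C_{r,l}$.

\begin{prop}\label{prop simplices}
For every $(i,j,k)\in T_n$,
\begin{equation*}
 N!\,V(K^i,L^j,M^k,\mathcal{C})=v(i,j,k)/v(0,n,0).
\end{equation*}
\end{prop}

\begin{proof}
Fix $\alpha=(i,j,k)$. Rescaling $v$ by $(x_1,x_2,x_3)$ dilates $K$ by $x_1/x_2$ and $M$ by $x_3/x_2$, and leaves the other simplices unchanged. Both sides of the identity are multiplied by the same number. By Lemma \ref{lem array} (2), we may therefore assume that $v$ attains its maximum at $\alpha$. Lemma \ref{lem array} (3) then gives
\begin{equation}\label{eq table}
\begin{array}{ll}
 X(r,l)\geq1 & \text{if } l-r\leq i \text{ and } l\leq i+k,\\
 X(r,l)\leq1 & \text{if } l-r> i \text{ and } l> i+k,\\
 Y(r,l)\geq1 & \text{if } r\leq k \text{ and } l\leq i+k,\\
 Y(r,l)\leq1 & \text{if } r> k \text{ and } l> i+k,\\
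 Y(r,l)\geq X(r-1,l) & \text{if } 1\leq r\leq k \text{ and } l-r\geq i,\\
 Y(r,l)\leq X(r-1,l) & \text{if } r> k \text{ and } l-r< i.
\end{array}
\end{equation}

We first put dilates of all the bodies inside one simplex. Let
\begin{align*}
 P(r,l)&=\max\big\{1,\min\{X(r,l),Y(r,l)\}\big\},\\
 Q(r,l)&=\max\big\{1,\min\{X(r-1,l),Y(r,l)\}\big\}\qquad(r\geq1),
\end{align*}
and let $\Delta$ be the simplex with vertices $0$ and $P(r,l)e_{r,l}$. Clearly $K,L,M\subset\Delta$. By (\ref{eq w}) and (\ref{eq three}),
\begin{equation*}
 Q(r,l)\leq P(r,l),\qquad Q(r,l)\leq P(r-1,l),\qquad w(r,l)Q(r,l)\leq P(r,l+1).
\end{equation*}
Hence $Q(r,l)C_{r,l}\subset\Delta$.

Next we choose a vertex in each of the $N$ bodies. In the $i$ copies of $K$, choose $X(0,l)e_{0,l}$ for $l\leq i$. In the $j$ copies of $L$, choose $e_{0,l}$ for $l>i+k$. In the $k$ copies of $M$, choose $Y(r,r)e_{r,r}$ for $r\leq k$. These are vertices of $\Delta$ by (\ref{eq table}). In $C_{r,l}$ we make the following choice.
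\begin{itemize}
 \item If $r\leq k$ and $l<i+r$, choose $w(r,l)e_{r,l+1}$. Here $X(r,l+1)\geq1$ and $Y(r,l+1)\geq1$. Since $w(r,l)\leq1$, we get $w(r,l)Q(r,l)=P(r,l+1)$.
 \item If $i+r\leq l\leq i+k$, choose $e_{r-1,l}$. Here $X(r-1,l)\leq Y(r,l)\leq Y(r-1,l)$, so $Q(r,l)=P(r-1,l)$.
 \item If $r>k$ or $l>i+k$, choose $e_{r,l}$. If both conditions hold, then $Y(r,l)\leq1$. If only the first holds, then $Y(r,l)\leq X(r-1,l)$. If only the second holds, then $X(r,l)\leq1$. In each case $Q(r,l)=P(r,l)$.
\end{itemize}
Thus the chosen vertex of $C_{r,l}$, multiplied by $Q(r,l)$, is a vertex of $\Delta$.

Every coordinate direction is chosen exactly once. To see this, consider the $k$ disjoint lattice paths
\begin{equation*}
 (t,t)\to(t,t+1)\to\cdots\to(t,i+t)\to(t-1,i+t)\to\cdots\to(0,i+t),
\end{equation*}
where $1\leq t\leq k$. The copies of $M$ take the initial points. If $(r,l)$ lies on a path, then $C_{r,l}$ takes the next point of that path, and otherwise it takes $(r,l)$ itself. The points $(0,l)$ outside the paths are taken by the copies of $K$ and $L$.

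The mixed volume of the $N$ edges of $\Delta$ at the origin equals $\vol(\Delta)$. By monotonicity, the mixed volume of $K^i,L^j,M^k$ and the bodies $Q(r,l)C_{r,l}$ has the same value. Undoing the dilations, we see that $N!\,V(K^i,L^j,M^k,\mathcal{C})$ is the product of the lengths of the chosen vectors. This product is
\begin{equation*}
 \prod_{l=1}^iX(0,l)\prod_{r=1}^kY(r,i+r)
 =\frac{F(0,i)}{F(0,0)}\cdot\frac{F(k,i+k)}{F(0,i)}
 =\frac{v(i,j,k)}{v(0,n,0)}.\qedhere
\end{equation*}
\end{proof}

Dilating one auxiliary simplex by $N!\,v(0,n,0)$ gives the existence statement of Theorem \ref{thrm one}. Optimality is proved in Section \ref{sec optimal}.

\subsection{Proof of Theorem \ref{main thrm}: using mixed discriminants}
Throughout this subsection, $\varepsilon=2^{-16}$. The key estimate is the following.

\begin{lem}\label{lem compare}
Let $\mathbf{A}$ be a triple of positive definite matrices with $\bez(u_{\mathbf{A}})\leq\varepsilon$. Then for every $\alpha=(i,j,k)\in T_n$,
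\begin{equation*}
 \frac12\leq\frac{V(E(A_1)^i,E(A_2)^j,E(A_3)^k)}{\omega(\alpha)\sqrt{u_{\mathbf{A}}(\alpha)}}\leq3.
\end{equation*}
\end{lem}

\begin{proof}
Write $u=u_{\mathbf{A}}$. The quotient does not change if we multiply the matrices by positive numbers, or apply a common congruence to them. By Lemma \ref{lem array} (2), we may assume
\begin{equation*}
 A_1+A_2+A_3=I,\qquad u(\alpha+\delta)\leq\varepsilon^{q(\delta)}u(\alpha).
\end{equation*}
In particular $\sum_\gamma u(\gamma)=1$.

Write $A_a=G_aG_a^T$, where the columns of $G_a$ are mutually orthogonal eigenvectors of $A_a$. The matrix $G=(G_1\ G_2\ G_3)$ satisfies $GG^T=I$, and its columns come in three blocks. Let $S$ be the random set of columns from Section \ref{sec discr}. Its \emph{type} is the point of $T_n$ which records the number of its elements in each block. By the Cauchy-Binet formula, $S$ has type $\gamma$ with probability $u(\gamma)$. Let $Z=d(\operatorname{type}(S)-\alpha)$. By (\ref{eq qd}), $\Pr(Z=d)\leq 6d\,\varepsilon^{d(d+1)/2}$ for $d\geq1$. Therefore
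\begin{equation}\label{eq tail}
 \E Z^2\leq7\varepsilon,\qquad \Pr(Z\geq m)\leq7m\,\varepsilon^{m(m+1)/2}\quad(m\geq1).
\end{equation}

\emph{Step 1: one minor dominates.} Let $\lambda_s$ be the squared length of the column $s$. Put
\begin{equation*}
 \eta_s=\min(\lambda_s,1-\lambda_s),\qquad S_0=\{s\mid\lambda_s>1/2\}.
\end{equation*}
The three diagonal blocks of $G^TG$ are diagonal matrices. By (\ref{eq dpp}), the events $\{s\in S\}$ within one block are independent, with probabilities $\lambda_s$. The variance of the number of elements of $S$ in a block is thus $\sum\lambda_s(1-\lambda_s)$, and it is at most $\E Z^2$. So $\sum\eta_s\leq14\varepsilon$ in each block, and
\begin{equation}\label{eq main minor}
 (\det G_{S_0})^2=\Pr(S=S_0)\geq1-42\varepsilon.
\end{equation}
In particular $S_0$ has $n$ elements, and its type is $\alpha$ by (\ref{eq tail}).

\emph{Step 2: the sum of all minors is bounded.} Divide the columns into six families, according to their block and to whether they lie in $S_0$. Let $\eta_{(1)}\geq\eta_{(2)}\geq\cdots$ be the values of $\eta_s$ in one family. Consider the event that, within the block of this family, $S$ differs from $S_0$ exactly at the first $m$ columns of the family. It has probability at least $(1-14\varepsilon)\eta_{(m)}^m$, and it forces $Z\geq m$. By (\ref{eq tail}),
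\begin{equation*}
 \eta_{(m)}\leq(8m)^{1/m}\varepsilon^{(m+1)/2}\leq8\varepsilon^{(m+1)/2}.
\end{equation*}
Since $\varepsilon^{1/8}=1/4$, it follows that
\begin{equation*}
 \sum_s\eta_s^{1/4}\leq6\cdot8^{1/4}\sum_{m\geq1}4^{-(m+1)}<1.
\end{equation*}
Let $J$ be any set of $n$ columns. By (\ref{eq dpp}) and Hadamard's inequality, $\Pr(S=J)$ is at most $\prod_{s\in J\setminus S_0}\eta_s$, and also at most $\prod_{s\in S_0\setminus J}\eta_s$. Taking the geometric mean of these bounds gives $|\det G_J|\leq\prod_{s\in J\triangle S_0}\eta_s^{1/4}$. Hence
\begin{equation}\label{eq sum minors}
 \sum_J|\det G_J|\leq\prod_s(1+\eta_s^{1/4})\leq e.
\end{equation}

\emph{Step 3: passage to mixed volumes.} Let $H$ be a block diagonal $3n\times n$ matrix, whose blocks have sizes $n\times i$, $n\times j$, $n\times k$ and independent standard Gaussian entries. By (\ref{eq gauss}) and (\ref{eq omega}),
\begin{equation*}
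 \frac{V(E(A_1)^i,E(A_2)^j,E(A_3)^k)}{\omega(\alpha)}=\frac{\E|\det GH|}{\mu_i\mu_j\mu_k}.
\end{equation*}
Let $H^J$ be the submatrix of $H$ with row set $J$. Then
\begin{equation*}
 \det GH=\sum_{\operatorname{type}(J)=\alpha}\det G_J\det H^J,
\end{equation*}
and $\E|\det H^J|=\mu_i\mu_j\mu_k$ for each $J$ in this sum. If we condition on the rows in $S_0$, every term with $J\neq S_0$ has mean zero, because it is linear in a row outside $S_0$. Jensen's inequality and the triangle inequality give
\begin{equation*}
 |\det G_{S_0}|\leq\frac{\E|\det GH|}{\mu_i\mu_j\mu_k}\leq\sum_J|\det G_J|.
\end{equation*}
The lemma follows from (\ref{eq main minor}), (\ref{eq sum minors}) and $1-7\varepsilon\leq u(\alpha)\leq1$.
\end{proof}

To apply a fixed point theorem, we need matrices which depend continuously on their mixed discriminants. We first check that the relevant plane curves are smooth.

\begin{lem}\label{lem smooth}
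Let $u$ be an array with $\bez(u)\leq\varepsilon$, and let $f=\sum_\gamma u(\gamma)x^\gamma$. Then $\nabla f\neq0$ on $\C^3\setminus\{0\}$. In particular, if $u=u_{\mathbf{A}}$, then $\mathbf{A}(x)$ has rank at least $n-1$ for all $x\in\C^3\setminus\{0\}$.
\end{lem}

\begin{proof}
Assume first that $x\in(\C^*)^3$. Let $\alpha$ maximize the array $m(\gamma)=u(\gamma)|x^\gamma|$. Suppose that two neighbours of $\alpha$ form an angle $2\pi/3$ or $\pi$ at $\alpha$. By (\ref{eq rhombus}) or (\ref{eq line}), the product of their values is at most $\varepsilon m(\alpha)^2$. So there is a unit lattice triangle with vertex $\alpha$ which contains all the neighbours $\gamma$ with $m(\gamma)>\sqrt\varepsilon\,m(\alpha)$.

Let $\ell$ be the affine function equal to $1$ at $\alpha$ and to $0$ at the other two vertices of this triangle. It has the form $\ell(\gamma)=1\pm(\gamma_c-\alpha_c)$ for some $c$. By Lemma \ref{lem array} (1) and (\ref{eq qd}),
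\begin{equation*}
 \Big|\sum_\gamma\ell(\gamma)u(\gamma)x^\gamma\Big|
 \geq m(\alpha)\Big(1-8\sqrt\varepsilon-\sum_{d\geq2}6d(d+1)\varepsilon^{d(d-1)/2}\Big)\geq\frac{m(\alpha)}2.
\end{equation*}
By Euler's identity, the sum on the left is a linear combination of the three numbers $x_a\partial_af(x)$, with coefficients bounded independently of $x$. Hence there is $c_0>0$ such that
\begin{equation*}
 \max_a|x_a\partial_af(x)|\geq c_0\max_\gamma u(\gamma)|x^\gamma|.
\end{equation*}
By continuity this holds on all of $\C^3$, which proves the first claim. The second follows from $\partial_af=\tr(A_a\adj\mathbf{A}(x))$.
\end{proof}

Let $\mathcal{U}$ be the set of arrays $u$ on $T_n$ with $\bez(u)<\varepsilon$. It is open and convex in the coordinates $\log u(\alpha)$. The next lemma rests on the classical fact that symmetric determinantal representations form a covering over the space of smooth plane curves (see \cite{LP} and the references there). We give a direct proof of what we need.

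\begin{lem}\label{lem section}
There is a continuous map $u\mapsto\mathbf{A}^u$ from $\mathcal{U}$ to triples of positive definite real symmetric matrices such that $u_{\mathbf{A}^u}=u$.
\end{lem}

\begin{proof}
Write $\Phi(\mathbf{A})=u_{\mathbf{A}}$. Let $\mathcal{S}$ be the set of positive definite triples $(tI,D,A)$ in which $D$ is diagonal with strictly increasing entries. This is a manifold of dimension $1+n+n(n+1)/2=|T_n|$. Put $\mathcal{S}'=\mathcal{S}\cap\Phi^{-1}(\mathcal{U})$. We show that $\mathcal{S}'$ is non-empty, and that $\Phi:\mathcal{S}'\to\mathcal{U}$ is a proper local diffeomorphism. It is then a covering of the simply connected manifold $\mathcal{U}$, so it has a continuous section.

\emph{Non-emptiness.} Take $3n$ vectors $y_{a,l}\in\R^n$, any $n$ of which are independent, and put $A_a=\sum_{l=1}^n\tau^l\,y_{a,l}y_{a,l}^T$. By the Cauchy-Binet formula, as $\tau\to0^+$,
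\begin{equation*}
 u_{\mathbf{A}}(\alpha)=\tau^{(\alpha_1^2+\alpha_2^2+\alpha_3^2+n)/2}\,(c_\alpha+O(\tau)),\qquad c_\alpha>0.
\end{equation*}
Thus $\bez(u_{\mathbf{A}})=O(\tau)$, and $u_{\mathbf{A}}\in\mathcal{U}$ for small $\tau$. A congruence of determinant $\pm1$ makes $A_1$ scalar and $A_2$ diagonal with non-decreasing entries. These entries are distinct by Lemma \ref{lem smooth}, so we obtain a point of $\mathcal{S}'$.

\emph{Properness.} The numbers $t^n$, $t^{n-1}\tr D$, $t^{n-1}\tr A$, $\det D$ and $\det A$ are values of the array $\Phi(tI,D,A)$. Hence a sequence in $\mathcal{S}'$ whose images converge in $\mathcal{U}$ has a subsequence converging to a positive definite triple. By Lemma \ref{lem smooth}, the limit of $D$ has distinct entries. So the limit lies in $\mathcal{S}'$.

\emph{Local invertibility.} Let $\mathbf{A}=(tI,D,A)\in\mathcal{S}'$. We claim that the map
\begin{equation}\label{eq adj}
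 R\longmapsto\tr(R\adj\mathbf{A}(x))
\end{equation}
is injective on symmetric matrices. Suppose that $R$ is in the kernel, and put $W=yD+zA$ for $(y,z)\in\C^2\setminus\{0\}$. Expanding $(tx_1I+W)^{-1}$ at $x_1=\infty$ gives $\tr(RW^m)=0$ for all $m\geq0$.

By Lemma \ref{lem smooth}, all eigenspaces of $W$ are lines. So $I,W,...,W^{n-1}$ form a basis of its centralizer, which therefore consists of symmetric matrices. Thus $\Omega\mapsto[\Omega,W]$ is injective on complex skew-symmetric matrices. Its image consists of symmetric matrices orthogonal to $I,W,...,W^{n-1}$ for the trace form. Counting dimensions, the image is the space of all such matrices. Consequently
\begin{equation*}
 R=[\Omega(y,z),\,yD+zA]
\end{equation*}
for a unique skew-symmetric matrix $\Omega(y,z)$. By Cramer's rule and uniqueness, $\Omega$ is holomorphic and homogeneous of degree $-1$ on $\C^2\setminus\{0\}$. By Hartogs' theorem it vanishes. Hence $R=0$, as claimed.

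By dimension, (\ref{eq adj}) maps onto the space of ternary forms of degree $n-1$. On the space of all symmetric triples, the differential of $\Phi$ at $\mathbf{A}$ is
\begin{equation*}
 (R_1,R_2,R_3)\longmapsto\sum_ax_a\tr(R_a\adj\mathbf{A}(x)),
\end{equation*}
so it is surjective. Since $D$ has simple eigenvalues, every nearby triple can be moved into $\mathcal{S}$ by a congruence of determinant one which depends smoothly on the triple and is the identity at $\mathbf{A}$. This does not change $\Phi$. So the differential of $\Phi|_{\mathcal{S}}$ is surjective too, and it is bijective because $\dim\mathcal{S}=|T_n|$.
\end{proof}

We can now finish the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main thrm}]
Put $u_0=(v/\omega)^2$. By (\ref{eq divide}), $\bez(u_0)\leq10^{-8}$. Consider the compact convex set of arrays
\begin{equation*}
 \mathcal{B}=\{u\mid u_0(\alpha)/9\leq u(\alpha)\leq4u_0(\alpha)\ \text{for all }\alpha\in T_n\}.
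\end{equation*}
Every $u\in\mathcal{B}$ satisfies $\bez(u)\leq36^2\cdot10^{-8}<2^{-16}$, so $\mathcal{B}\subset\mathcal{U}$. For $u\in\mathcal{B}$, let $\theta_u(\alpha)$ be the quotient in Lemma \ref{lem compare} for the triple $\mathbf{A}^u$ of Lemma \ref{lem section}. It is continuous in $u$ and lies in $[1/2,3]$. Therefore
\begin{equation*}
 u\longmapsto u_0/\theta_u^2
\end{equation*}
is a continuous map from $\mathcal{B}$ to itself. By Brouwer's theorem it has a fixed point $u$. Let $K,L,M$ be the ellipsoids of the three matrices in $\mathbf{A}^u$. For every $\alpha=(i,j,k)$,
\begin{equation*}
 V(K^i,L^j,M^k)=\omega(\alpha)\,\theta_u(\alpha)\sqrt{u(\alpha)}=\omega(\alpha)\sqrt{u_0(\alpha)}=v(\alpha).\qedhere
\end{equation*}
\end{proof}

\subsection{The converse in other settings}
We first treat Lorentzian polynomials. For an array $v$, the polynomial $\sum v(\alpha)x^\alpha/\alpha!$ is Lorentzian if and only if, for every $\beta\in T_{n-2}$, the matrix
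\begin{equation*}
 H_\beta=\big(v(\beta+e_a+e_b)\big)_{a,b}
\end{equation*}
has exactly one positive eigenvalue. Every ternary Lorentzian polynomial is a limit of such polynomials \cite{BH}.

\begin{proof}[Proof of Corollary \ref{main cor}]
Assume first that all coefficients are positive, and write $H_\beta=(h_{ab})$. The Schur complement of $h_{cc}$ is negative semidefinite, so
\begin{equation*}
 (h_{ab}h_{cc}-h_{ac}h_{bc})^2\leq(h_{ac}^2-h_{aa}h_{cc})(h_{bc}^2-h_{bb}h_{cc})\leq h_{ac}^2h_{bc}^2.
\end{equation*}
This is the usual proof that $\bez(v)\leq2$. Multiplication by $\tau^{i^2+j^2+k^2}$ multiplies the B\'ezout constant by $\tau^2$. Since $2/150^2<10^{-4}$, Theorem \ref{main thrm} applies. The general case follows by taking limits, because the set of volume polynomials of three convex bodies in $\R^n$ is closed (see \cite{She} and \cite[Remark 4.3]{BH}).
\end{proof}

Next we pass from simplices to varieties.

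\begin{proof}[Proof of Theorem \ref{thrm variety}]
The simplices of Section \ref{sec simplices} are now rational. After a common dilation they are lattice simplices. Choose a smooth projective toric variety $W$ of dimension $N$ whose fan refines all their normal fans. They define base point free divisors $D_K,D_L,D_M,D_1,...,D_{N-n}$ on $W$, whose intersection numbers are $N!$ times the mixed volumes \cite[Section 5.4]{Ful}. By Proposition \ref{prop simplices}, the array
\begin{equation*}
 (D_K^i\cdot D_L^j\cdot D_M^k\cdot D_1\cdots D_{N-n})
\end{equation*}
is a positive multiple of $v$.

Let $\Lambda=|D_1|\times\cdots\times|D_{N-n}|$. Let $\mathcal{I}\subset W\times\Lambda$ be the incidence variety of a point lying on all $N-n$ divisors. It is a fibre product of projective bundles over $W$, hence irreducible. The general fibre of $\mathcal{I}\to\Lambda$ has pure dimension $n$ and represents the non-zero class $D_1\cdots D_{N-n}$. The components of the geometric generic fibre are Galois conjugate. So they have the same intersection numbers with $D_K,D_L,D_M$, and the same is true for the components of a general closed fibre. If $Y$ is one of the latter, then $(D_K^i\cdot D_L^j\cdot D_M^k\cdot Y)$ is a positive rational multiple of $v$.

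Since $\dim Y=n$, any $n+1$ general sections of a base point free divisor have no common zero on $Y$. Thus $D_K,D_L,D_M$ define a morphism $Y\to\PP^n\times\PP^n\times\PP^n$. It is generically finite onto its image, as the intersection numbers are positive. By the projection formula, the image has the required class. Optimality is proved below.
\end{proof}

\subsection{Optimal constant}\label{sec optimal}
The obstruction to a constant larger than $1$ is the inequality on which \cite{Xiao} is based. Suppose that $v$ is realized by three convex bodies with arbitrary auxiliary bodies, or is proportional to the intersection numbers of three nef divisors on an irreducible projective variety. The reverse Khovanskii-Teissier inequality gives
\begin{equation}\label{eq rkt}
 v(m,n-m,0)\,v(0,0,n)\leq\binom nm\,v(m,0,n-m)\,v(0,n-m,m)
\end{equation}
for $0\leq m\leq n$. See \cite{LX} for convex bodies, \cite{JL} for varieties over any algebraically closed field, and \cite[Section 1]{HMWX} for auxiliary bodies.

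\begin{exmple}
Let $C>1$ and $v(i,j,k)=C^{ij}$. The ratios in (\ref{eq bezout}) are $C$ and $1/C$, so $\bez(v)=C$. For this array, (\ref{eq rkt}) reads
\begin{equation*}
 C^{m(n-m)}\leq\binom nm.
\end{equation*}
This fails for $m=\lfloor n/2\rfloor$ and all large $n$. Taking $C$ rational and close to $1$ proves the optimality statements in Theorems \ref{thrm one} and \ref{thrm variety}.
\end{exmple}

When auxiliary bodies are allowed, we also get the optimal form of Corollary \ref{main cor}.

\begin{prop}
Let $\tau>0$. The following are equivalent.
\begin{itemize}
 \item For every $n\geq2$ and every array $v$ on $T_n$ which defines a Lorentzian polynomial, the array $\tau^{i^2+j^2+k^2}v(i,j,k)$ is realized by three convex bodies with auxiliary bodies.
 \item $\tau\leq1/\sqrt2$.
\end{itemize}
\end{prop}

\begin{proof}
The damped array has B\'ezout constant at most $2\tau^2$. So Theorem \ref{thrm one} applies when $\tau\leq1/\sqrt2$.

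Suppose that $\tau>1/\sqrt2$. Choose $0<s<1$ with $(2-s)\tau^2>1$, and put
\begin{equation*}
 v(i,j,k)=(2-s)^{ij}\,s^{(i^2+j^2)/2}.
\end{equation*}
Up to a positive diagonal congruence, each $H_\beta$ equals
\begin{equation*}
 \begin{pmatrix}s&2-s&1\\2-s&s&1\\1&1&1\end{pmatrix}.
\end{equation*}
The Schur complement of the last entry is negative semidefinite, so $v$ defines a Lorentzian polynomial. For the damped array, (\ref{eq rkt}) reads $((2-s)\tau^2)^{m(n-m)}\leq\binom nm$. This fails for $m=\lfloor n/2\rfloor$ and large $n$.
\end{proof}

\begin{rmk}
The value $10^{-4}$ in Theorem \ref{main thrm} comes from crude estimates and can be improved. We do not know whether every constant smaller than $1$ is sufficient for three convex bodies in $\R^n$ without auxiliary bodies.
\end{rmk}

\end{document}
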